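# Fermion Hierarchies in $SU(5)$ Grand Unification at the Minimal Modular Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lowest modular level at which the cusp $\tau=i\infty$ produces three hierarchical up-type quark masses in $SU(5)$, where the Yukawa matrix is symmetric. Level six has been argued to be minimal. We prove that the minimal level is three. For arbitrary representations and integer weights, exactly four hierarchical spectra occur at level three, three at level four, and none at levels one, two and five. We then construct an $A_4$ model with $y_u:y_c:y_t\sim\epsilon^4:\epsilon^2:1$ and solve it in closed form. All of its coefficients are real, so the modulus is the only source of CP violation. It reproduces the quark and lepton masses, mixing angles and Dirac phases with coefficients between 0.32 and 2.42 in magnitude, apart from one overall factor in each sector.

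## 1 Introduction

The $SU(5)$ Grand Unified Theory (GUT) [1] places each generation in a $\bar5$ and a $10$. The up-type Yukawa matrix is then symmetric, and one set of flavor charges has to account for all three up-type masses.

In models with modular flavor symmetry, the Yukawa couplings are modular forms of level $N$ in a modulus $\tau$ [2,3]. Near $\tau=i\infty$, a residual $\mathbb Z_N^T$ symmetry organizes them in powers of $\epsilon=e^{-2\pi\,\mathrm{Im}\tau/N}$ [4], as in the Froggatt–Nielsen (FN) mechanism [5].

The hierarchies implied by the residual charges were listed for $N\le5$ in Ref. [4]. A single coupling is suppressed by at most $\epsilon^{N-1}$ in this counting, which has motivated level six and products of groups [6]. More recent work bounds hierarchies through the determinant [7] and obtains them from larger groups [8,9]. For $SU(5)$, Abe, Higaki, Kawamura and Kobayashi [10] argued that $N=6$ is minimal. They built a $\Gamma_6'$ model with $\mathcal O(1)$ coefficients, one of which carries an explicit CP phase.

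A coupling allowed by the residual symmetry can still vanish, because no modular form of the required weight exists [11,12]. Refs. [13,14] use such zeros to address the strong CP problem, with singlet fields and with $\tau$ as the source of CP violation. The zero pattern of our up-type matrix is that of Ref. [13], where the hierarchies come from the Kähler potential. $SU(5)\times A_4$ models were surveyed in Ref. [15], which leaves out the case where all matter fields are singlets.

In this work, we classify the hierarchies of a symmetric Yukawa matrix for all $N\le5$, with these zeros taken into account. The minimal level drops from six to three and cannot be lowered further. Level six remains minimal if the $10$'s contain a doublet or a triplet. We also give a realistic model at level three in which CP is broken spontaneously. Combining sizable CP violation with hierarchies from a single modulus is known to be difficult [16].

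Section 2 contains the classification. The model is constructed and solved in Sec. 3, neutrinos are treated in Sec. 4, and Sec. 5 summarizes. Non-singlet representations are analyzed in App. A.

## 2 Fermion hierarchies in $SU(5)$ GUT

### 2.1 $SU(5)$ GUT

We use the field content and Yukawa operators of Ref. [10],

$$
W=\tfrac12 (Y_u)_{ij}\,10_i10_jH+10_i\Big(h_{ij}+C_{ij}\frac{\Sigma}{\Lambda}\Big)\bar5_j\bar H .
\tag{2.1}
$$

The color triplets in $H$ and $\bar H$ are assumed to be heavy. The adjoint $\Sigma$ is neutral under the modular group and has the vacuum value $v_\Sigma\,\mathrm{diag}(2,2,2,-3,-3)$. With $R_\Sigma=v_\Sigma/\Lambda$,

$$
Y_d=h+2R_\Sigma C,\qquad Y_e=h-3R_\Sigma C .
\tag{2.2}
$$

In all three Yukawa matrices, the row index belongs to the $10$.

### 2.2 Modular flavor symmetry

Let $S$, $T$ and $R=S^2$ be the usual generators of $SL(2,\mathbb Z)$, and let $\Gamma_N'=SL(2,\mathbb Z_N)$. A superfield with integer weight $k$ and representation $\rho$ of $\Gamma'_N$ transforms as $\Phi\to(c\tau+d)^{-k}\rho^*\Phi$. Its charges $t$ are defined by $\rho(T)=\mathrm{diag}(e^{2\pi it/N})$. We take the minimal Kähler potential, so canonical normalization multiplies a coupling of weight $w$ by $(2\,\mathrm{Im}\tau)^{w/2}$.

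The Higgs fields are singlets of $\Gamma_N'$. The $(i,j)$ entry of $Y_u$ has weight and charge

$$
w_{ij}=k_i+k_j+k_H,\qquad t_{ij}\equiv t_i+t_j+t_H \pmod N,\quad 0\le t_{ij}<N .
\tag{2.3}
$$

It equals $q^{t_{ij}/N}$ times a power series in $q=e^{2\pi i\tau}$. If the $10$'s are singlets, then [7,17]

$$
(Y_u)_{ij}\in\eta^{24t_{ij}/N}M_{m_{ij}},\qquad m_{ij}=w_{ij}-12\,t_{ij}/N .
\tag{2.4}
$$

Here $\eta$ is the Dedekind function, and $M_m$ is spanned by the monomials $E_4^aE_6^b$ of weight $m$ in the Eisenstein series. The entry vanishes identically unless $m_{ij}\in\{0,4,6,8,\dots\}$. Otherwise, its leading power is generically $q^{t_{ij}/N}$.

We include every allowed coupling with a generic coefficient. The *order* of a function is its leading power of $q^{1/N}$. Up to powers of $\mathrm{Im}\tau$, the singular values of $Y_u$ behave as

$$
(y_u,y_c,y_t)\sim(\epsilon^{n_1},\epsilon^{n_2},\epsilon^{n_3}),\qquad n_1\ge n_2\ge n_3 .
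\tag{2.5}
$$

The numbers $n_3$, $n_3+n_2$ and $n_3+n_2+n_1$ are the lowest orders among the entries, the $2\times2$ minors and the determinant, respectively. We call $Y_u$ *hierarchical* if $\det Y_u\not\equiv0$ and $n_1>n_2>n_3$. This requires the leading coefficient matrix of $Y_u$ to have rank one.

The generator $R$ is unbroken for every $\tau$. We require it to act with the same sign on the three $10$'s, since otherwise the CKM matrix is block diagonal.

### 2.3 Assignments of representations

**Result 1.** *Let $N\le5$, with any representations and integer weights for the $10$'s and the singlet $H$. If $Y_u$ is hierarchical, then the $10$'s are three singlets, $N$ is 3 or 4, and the exponents are among those in Table 1. Every row occurs. The assignment shown minimizes $K=w_{11}+w_{22}+w_{33}$ for that row.*

**Table 1.** All hierarchical spectra for $N\le5$, each with an assignment that realizes it.

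| $N$ | $(n_1,n_2,n_3)$ | $(t_1,t_2,t_3;t_H)$ | $(k_1,k_2,k_3;k_H)$ | $K$ |
|---|---|---|---|---|
| 3 | $(2,1,0)$ | $(1,2,0;0)$ | $(0,2,4;0)$ | 12 |
| 3 | $(3,1,0)$ | $(0,2,0;0)$ | $(-2,10,0;0)$ | 16 |
| 3 | $(4,1,0)$ | $(2,2,0;0)$ | $(0,2,8;0)$ | 20 |
| 3 | $(4,2,0)$ | $(2,1,0;0)$ | $(-2,4,10;0)$ | 24 |
| 4 | $(4,2,0)$ | $(2,1,0;0)$ | $(-2,3,8;0)$ | 18 |
| 4 | $(6,2,0)$ | $(3,1,0;0)$ | $(-1,3,10;0)$ | 24 |
| 4 | $(5,3,1)$ | $(2,1,0;1)$ | $(-3,4,11;1)$ | 27 |

Doublets and triplets are excluded in App. A. Here we treat three singlets and write $Y=Y_u$. The entries on and above the diagonal are independent, so different monomials in a minor do not cancel.

We first note an implication:

$$
Y_{ii}\not\equiv0,\quad Y_{jj}\not\equiv0,\quad t_{ii}+t_{jj}=2t_{ij}+N\quad\Longrightarrow\quad Y_{ij}\not\equiv0 .
\tag{2.6}
$$

Indeed, $m_{ij}=(m_{ii}+m_{jj})/2+6\ge6$. The condition on $R$ gives all the $m$'s the same parity, so $m_{ij}$ is even.

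Suppose that $Y$ is hierarchical. Its leading coefficient has rank one, so it consists of a single diagonal entry, which we call $Y_{33}$. For $i,j\in\{1,2\}$, let $n_3+u_i$ be the order of $Y_{i3}$ and $n_3+e_{ij}$ the order of $Y_{ij}$. The value $\infty$ denotes an absent entry. With $c_i=t_i-t_3$ mod $N$, the finite values obey

$$
u_i\equiv c_i,\qquad e_{ij}\equiv c_i+c_j\pmod N,\qquad 1\le u_i,\,e_{ij}\le N-1-n_3 .
\tag{2.7}
$$

The two lighter masses follow from the matrix $Y_{ij}-Y_{i3}Y_{j3}/Y_{33}$. Writing $\bar n_i=n_i-n_3$, we find

$$
\begin{aligned}
\bar n_2&=\min(e_{11},\,e_{22},\,e_{12},\,2u_1,\,2u_2),\\
\bar n_1+\bar n_2&=\min(e_{11}+e_{22},\ e_{11}+2u_2,\ e_{22}+2u_1,\ 2e_{12},\ e_{12}+u_1+u_2).
\end{aligned}
\tag{2.8}
$$

If $e_{12}=\bar n_2$, the second line gives $\bar n_1=\bar n_2$, which is excluded. We may therefore label the fields so that $\bar n_2=\min(e_{22},2u_2)$. The second line then also gives $\bar n_1\le e_{11}$. Moreover, a nonzero determinant needs at least one finite $e_{ij}$. Hence

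$$
e_{11},\,e_{12}>\bar n_2,\qquad \bar n_2\equiv2c_2\pmod N,\qquad 1\le\bar n_2\le N-1-n_3 .
\tag{2.9}
$$

We now go through the levels.

**$N=1,2,5$.** For $N=1,5$ all singlets are trivial, and for $N=2$ we have $2c_2\equiv0$. Equation (2.9) has no solution.

**$N=3$, $c_2=2$.** Then $\bar n_2=e_{22}=1$ and $n_3\le1$. If $n_3=1$, Eq. (2.6) produces an entry $Y_{23}$ of order zero, which is a contradiction. Thus $n_3=0$, and three cases remain.

- For $c_1=0$, $Y_{11}$ and $Y_{13}$ are absent. We need $e_{12}=2$, which gives $n_1=3$.
- For $c_1=1$, $Y_{12}$ is absent by Eq. (2.7), and then $Y_{11}$ is absent by Eq. (2.6). We need $u_1=1$, which gives $n_1=2$.
- For $c_1=2$, $Y_{11}$ and $Y_{12}$ are absent by Eq. (2.9). We need $u_1=2$, which gives $n_1=4$.

**$N=3$, $c_2=1$.** Then $\bar n_2=2$ and $n_3=0$. Equation (2.9) removes $Y_{11}$ and $Y_{12}$, so $Y_{22}$ and $Y_{13}$ must be present and $n_1=2c_1$. The hierarchy requires $c_1=2$, which gives $(4,2,0)$.

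**$N=4$.** Here $c_2$ is odd, $\bar n_2=2$ and $n_3\le1$. A finite $e_{11}$ would equal 2, so $Y_{11}$ is absent.

- If $Y_{12}$ is absent, then $\bar n_1=2c_1$ with $2\le c_1\le3-n_3$. This gives the last three rows of Table 1.
- If $Y_{12}$ is present, then $e_{12}=3$, $n_3=0$, and $(c_1,c_2)$ is $(2,1)$ or $(0,3)$. Every finite term in the second line of Eq. (2.8) equals 6, which again gives $(4,2,0)$.

This exhausts the spectra. Inserting the assignments of Table 1 into Eqs. (2.4) and (2.8) shows that each one occurs. Finally, $\det Y$ is a modular form of weight $K$ for a one-dimensional representation. As observed in Ref. [7], the valence formula then gives $K\ge12(n_1+n_2+n_3)/N$. Every row saturates this bound, which completes the proof.

All the solutions have $Y_{11}\equiv0$. This is how they evade the argument of Ref. [10], which assumes that every entry has its FN size.

The first row already accounts for the up-type masses. Define

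$$
\xi=12\eta^8,\qquad \lambda=\frac1{2\,\mathrm{Im}\tau},\qquad\text{so that}\quad \xi^3=E_4^3-E_6^2 .
\tag{2.10}
$$

The forms $E_4$, $-\xi$ and $E_6$ are the $A_4$ singlets $Y^{(4)}_{1}$, $Y^{(4)}_{1'}$ and $Y^{(6)}_{1}$ in their standard normalization [2,15]. After canonical normalization, the first row gives

$$
Y_u\propto\begin{pmatrix}0&0&a_1\lambda^2\xi\\0&a_2\lambda^2\xi&0\\a_1\lambda^2\xi&0&a_3E_4^2\end{pmatrix},
\qquad \frac{y_uy_t}{y_c^2}=\left|\frac{a_1}{a_2}\right|^2 ,
\tag{2.11}
$$

which is one of the textures of Ref. [18]. The mass ratios in Table 2 below follow from $a_1:a_2:a_3=0.83:1:1$ at $\mathrm{Im}\tau\simeq2.47$. The total weight is $K=12$, compared with $K=16$ in Ref. [10].

Result 1 concerns the cusp only. Near $\tau=e^{2\pi i/3}$, where $E_4$ has a simple zero, there is no bound on the level: $N=1$ with $k_i=(-10,4,18)$ and $k_H=0$ gives masses in the ratio $E_4^4:E_4^2:1$.

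## 3 Model

### 3.1 Yukawa couplings

The quark mixing singles out one of the four spectra at level three. The first three have $c_2=2$ and $y_c/y_t\sim\epsilon$.

Suppose that in one of these cases the bottom quark lies mostly in $10_3$ and is parametrically heavier than the strange quark. If the third row of $Y_d$ has order $m$, the other rows have higher order. In each column, the orders of the second and third entries differ by 2 mod 3, so their sum is at least $2m+2$. Hence

$$
(Y_dY_d^\dagger)_{23}/(Y_dY_d^\dagger)_{33}=\mathcal O(\epsilon^2),
$$

and the same holds for $Y_u$. The 1–3 mixings and the up-type 1–2 mixing are $\mathcal O(\epsilon)$. It follows that $V_{cb}=\mathcal O\big((y_c/y_t)^2\big)$ up to powers of $\mathrm{Im}\tau$, whereas the data have $V_{cb}\sim\sqrt{y_c/y_t}$.

We therefore choose the spectrum $(4,2,0)$, with charges $(2,1,0)$ for the $10$'s. All other fields are trivial singlets. The textures will be

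$$
Y_u\sim\begin{pmatrix}0&0&\epsilon^2\\0&\epsilon^2&\epsilon\\\epsilon^2&\epsilon&1\end{pmatrix},\qquad
Y_d\sim Y_e\sim\begin{pmatrix}0&0&\epsilon^2\\\epsilon&\epsilon&\epsilon\\1&1&1\end{pmatrix}.
\tag{3.1}
$$

Their mass ratios and CKM angles have the same powers of $\epsilon$ as in the level-six construction of Ref. [10].

### 3.2 Assigning modular weights

The matrix $Y_u$ in Eq. (3.1) requires $w_{13}\ge8$, $w_{22}\ge8$ and $w_{12}\le2$. Therefore

$$
w_{33}=2w_{13}+w_{22}-2w_{12}\ge20 .
\tag{3.2}
$$

We saturate this bound with

$$
k_{10}=(-2,4,10),\qquad k_{\bar5}=(0,0,2),\qquad k_H=0,\qquad k_{\bar H}=8 .
\tag{3.3}
$$

By Eq. (2.4), the complete list of nonzero couplings is

$$
\begin{aligned}
&(Y_u)_{13}=\alpha_1\xi^2,\qquad (Y_u)_{22}=\alpha_2\xi^2,\qquad (Y_u)_{23}=\alpha_3\xi E_4E_6,\\
&(Y_u)_{33}=E_4^2(\alpha_4E_4^3+\alpha_5\xi^3),\\[2pt]
&(Y_f)_{13}=\beta^f_{13}\xi^2,\qquad (Y_f)_{2j}=\beta^f_{2j}\xi E_4^2,\qquad (Y_f)_{23}=\beta^f_{23}\xi E_4E_6,\\
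&(Y_f)_{3j}=E_6(\beta^f_{3j}E_4^3+\beta'^f_{3j}\xi^3),\qquad (Y_f)_{33}=E_4^2(\beta^f_{33}E_4^3+\beta'^f_{33}\xi^3),
\end{aligned}
\tag{3.4}
$$

where $f=d,e$ and $j=1,2$. In terms of the coefficients $\beta$ of $h$ and $\gamma$ of $C$, primed or unprimed,

$$
\beta^d=\beta+2R_\Sigma\gamma,\qquad\beta^e=\beta-3R_\Sigma\gamma .
\tag{3.5}
$$

We impose CP symmetry, which makes all coefficients and $R_\Sigma$ real [19].

We now normalize the fields canonically. The common factor $(2\,\mathrm{Im}\tau)^{10}E_4^2E_6^2$ and the normalizations of $H$ and $\bar H$ are absorbed into constants $\kappa_u$ and $\kappa_d$. Define

$$
\zeta=\lambda^3\left|\frac{\xi}{E_4E_6}\right|,\qquad g=\lambda\left|\frac{E_4}{E_6}\right|,\qquad J=\frac{\xi^3}{E_4^3}.
\tag{3.6}
$$

The phases dropped in $\zeta$ and $g$ are removed by rephasing $10_{1,2}$ and $\bar5_{1,2}$. We obtain

$$
Y_u=\kappa_u\begin{pmatrix}0&0&\alpha_1\zeta^2\\0&\alpha_2\zeta^2&\alpha_3\zeta\\\alpha_1\zeta^2&\alpha_3\zeta&\dfrac{\alpha_4+\alpha_5J}{1-J}\end{pmatrix},
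\tag{3.7}
$$

$$
Y_f=\kappa_d\begin{pmatrix}0&0&\beta^f_{13}\zeta^2\\ \beta^f_{21}g\zeta&\beta^f_{22}g\zeta&\beta^f_{23}\zeta\\ g(\beta^f_{31}+\beta'^f_{31}J)&g(\beta^f_{32}+\beta'^f_{32}J)&\dfrac{\beta^f_{33}+\beta'^f_{33}J}{1-J}\end{pmatrix}.
\tag{3.8}
$$

Both Dirac phases thus originate from $\mathrm{Im}J$, where $J\simeq1728\,q$ near the cusp. The low level helps here. A value $\epsilon\simeq0.07$ corresponds to $|q|\simeq4\times10^{-4}$, while the benchmark points of Ref. [10] have $|q|<10^{-8}$.

### 3.3 Benchmark point

**Result 2.** *If $\mathrm{Im}J\neq0$, any nonzero and non-degenerate charged fermion masses, and any CKM and PMNS angles and Dirac phases, are reproduced exactly by real coefficients.*

We prove this by solving for the coefficients. For $\mathrm{Im}J\ne0$, any complex number can be written uniquely as $x+x'J$ with real $x$ and $x'$. Equation (3.8) therefore describes every matrix with $Y_{11}=Y_{12}=0$ whose first two rows are real.

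*Up-type quarks.* We take $\alpha_5=-\alpha_4$, so that $Y_u$ is real. Write $a,b,c,d$ for its 13, 22, 23 and 33 entries. For any $b$ with $y_c<b<y_t$, set

$$
a^2=\frac{y_uy_cy_t}{b},\qquad c^2=\frac{(b+y_u)(b-y_c)(y_t-b)}{b},\qquad d=y_t+y_c-y_u-b .
\tag{3.9}
$$

The characteristic polynomial is $x[(x-b)(x-d)-c^2]-a^2(x-b)$. It agrees with $(x+y_u)(x-y_c)(x-y_t)$ in the two leading coefficients and at $x=0$ and $x=b$, so the two are equal. The eigenvectors are proportional to $(a/x,\ c/(x-b),\ 1)$ with $x=-y_u,y_c,y_t$. They form the columns of an orthogonal matrix $O$.

*Down-type quarks.* Let $V$ be the CKM matrix. We need $Y_dY_d^\dagger=G$, where

$$
G=OG'O^T,\qquad G'=PV^*\mathrm{diag}(y_d^2,y_s^2,y_b^2)V^TP^\dagger,\qquad P=\mathrm{diag}(e^{i\theta_1},e^{i\theta_2},1).
\tag{3.10}
$$

We choose the unphysical phases $\theta_{1,2}$ so that $G_{21}$ is real. This is always possible, because

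$$
\mathrm{Im}\,G_{21}=-\det O\;\mathrm{Im}\,(O_{33}G'_{12}-O_{32}G'_{13}+O_{31}G'_{23}).
\tag{3.11}
$$

The phase $\theta_2$ can make the last term real, and $\theta_1$ can then make the sum of the first two real. In the Cholesky decomposition $G=LL^\dagger$, the only complex entries of $L$ are now $L_{31}$ and $L_{32}$. For any angle $\vartheta$, the matrix

$$
Y_d=\begin{pmatrix}0&0&L_{11}\\L_{22}\cos\vartheta&L_{22}\sin\vartheta&L_{21}\\L_{32}\cos\vartheta-L_{33}\sin\vartheta&L_{32}\sin\vartheta+L_{33}\cos\vartheta&L_{31}\end{pmatrix}
\tag{3.12}
$$

has the required form and satisfies $Y_dY_d^\dagger=G$.

*Charged leptons.* The neutrino mass matrix is diagonal in this basis, as shown in Sec. 4. Let $U$ be the PMNS matrix, and put

$$
Y_e=X\,\mathrm{diag}(y_e,y_\mu,y_\tau)\,UP',\qquad X_{1\alpha}=\frac{A\,U_{\alpha3}^*}{y_\alpha},\qquad A^{-2}=\sum_\alpha\frac{|U_{\alpha3}|^2}{y_\alpha^2}.
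\tag{3.13}
$$

Here $X$ is completed to a unitary matrix, and $P'$ is a diagonal matrix of phases that affects only the Majorana phases. By the unitarity of $U$, the first row of $Y_e$ is $(0,0,A)$ up to a phase. We use $P'$ to make the second row real, and rephase the first row of $X$ to make the first row real.

Equation (3.5) then determines $\beta$ and $\gamma$ for any $R_\Sigma\ne0$. This proves Result 2.

It remains to show that the observed values lead to $\mathcal O(1)$ coefficients. For a direct comparison, we use the central values of the first benchmark point of Ref. [10], listed in Table 2. All numbers below come from evaluating the formulas above. No scan or numerical optimization is involved.

**Table 2.** Input values, from Ref. [10]. The Yukawa couplings and CKM parameters are at the GUT scale [20], for $\tan\beta\simeq11$.

| Quantities | Values |
|---|---|
| $y_u,\ y_c,\ y_t$ | $2.74\times10^{-6},\ \ 1.421\times10^{-3},\ \ 0.5033$ |
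| $y_d,\ y_s,\ y_b$ | $5.90\times10^{-5},\ \ 1.167\times10^{-3},\ \ 0.05388$ |
| $y_e,\ y_\mu,\ y_\tau$ | $2.389\times10^{-5},\ \ 5.043\times10^{-3},\ \ 0.08622$ |
| CKM: $s_{12},\ s_{23},\ s_{13},\ \delta$ | $0.22541,\ \ 0.04769,\ \ 0.00415,\ \ 1.208$ |
| PMNS: $s^2_{12},\ s^2_{23},\ s^2_{13},\ \delta$ | $0.307,\ \ 0.546,\ \ 0.022,\ \ -2.01$ |
| $\Delta m^2_{21}/\Delta m^2_{31}$ | $0.0307$ |

We choose

$$
\tau=\tfrac14+\tfrac54i,\qquad R_\Sigma=0.1,\qquad\kappa_u=y_t,\qquad\kappa_d=y_\tau .
\tag{3.14}
$$

Then $q=3.88203\times10^{-4}\,i$, $\epsilon=0.0729$ and $\lambda=0.4$. The $q$-expansions give $E_4=0.99967+0.09317i$ and $E_6=1.00251-0.19565i$, and

$$
\zeta=0.054631,\qquad g=0.39318,\qquad J=0.18833+0.63550i .
\tag{3.15}
$$

With $\alpha_2=1.7$ and $a>0>c$, Eq. (3.9) yields

$$
(\alpha_1,\dots,\alpha_5)=(0.5832,\ 1.7,\ -0.8666,\ 0.9977,\ -0.9977),
\tag{3.16}
$$

$$
O=\begin{pmatrix}0.99957&0.02926&0.00174\\-0.02914&0.99844&-0.04753\\-0.00313&0.04746&0.99887\end{pmatrix}.
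$$

With $V$ in the standard parametrization, $G_{21}$ is real for $\theta_1=-0.00868$ and $\theta_2=0$. This gives

$$
\frac{L}{y_b}=\begin{pmatrix}0.0082319&0&0\\0.013949&0.015635&0\\0.56333-0.46953i&-0.49657+0.42616i&0.18428\end{pmatrix},
\tag{3.17}
$$

and we take $\vartheta=\pi/3$. For the leptons, we choose $X_{2\tau}=0$, positive entries in the first two rows, and $\arg(Y_e)_{33}=-\pi/6$. Then

$$
\frac{Y_e}{y_\tau}=\begin{pmatrix}0&0&0.0018676\\0.020148&0.034461&0.042729\\-0.44821+0.05115i&-0.45347+0.38320i&0.57707-0.33317i\end{pmatrix}.
\tag{3.18}
$$

The resulting coefficients are listed in Table 3.

**Table 3.** Down-type coefficients at the benchmark point. The last two columns are the parameters of the superpotential.

| Entry | $\beta^d$ | $\beta^e$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|
| $13$ | 1.7236 | 0.6257 | 1.2845 | 2.1957 |
| $21$ | 0.2274 | 0.9380 | 0.5117 | −1.4211 |
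| $22$ | 0.3939 | 1.6043 | 0.8781 | −2.4208 |
| $23$ | 0.1596 | 0.7821 | 0.4086 | −1.2451 |
| $31$ | −0.7486 | −1.1785 | −0.9206 | 0.8598 |
| $32$ | −0.7109 | −1.4422 | −1.0034 | 1.4626 |
| $33$ | 0.2361 | 0.4455 | 0.3199 | −0.4187 |
| $31'$ | 0.5329 | 0.2047 | 0.4016 | 0.6564 |
| $32'$ | 0.9230 | 1.5336 | 1.1673 | −1.2212 |
| $33'$ | −0.7268 | −1.0026 | −0.8371 | 0.5516 |

All of the $\alpha$, $\beta$ and $\gamma$ have magnitudes in $[0.32,2.42]$, a spread of 7.6. The two points of Ref. [10] have spreads of 11.5 and 8.3.

Two qualifications apply to this comparison.

- Ref. [10] uses a single overall factor, while we use one for each Higgs multiplet. The ratio $\kappa_d/\kappa_u=0.17$ is an input. It would be close to one at $\tan\beta\simeq50$, where $y_\tau\simeq0.5$ [21].
- The size of the coefficients depends on the normalization of the modular forms, although the exponents do not. In the standard normalization used here, the factor 12 in $\xi$ nearly cancels the Kähler factor $\lambda^3$, so that $\zeta=0.75\,\epsilon$.

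## 4 Neutrino sector

The Weinberg operator $(\bar5_iH)(\bar5_jH)$ carries no charge. Its weight is 0 for $i,j\le2$, 2 for the 13 and 23 entries, and 4 for the 33 entry. Since $M_2=0$, it consists of a constant real $2\times2$ block and an entry proportional to $E_4$. The type-I seesaw produces the same form if the three right-handed neutrinos are trivial singlets with weights $(0,0,2)$.

The fields $\bar5_1$ and $\bar5_2$ have identical assignments. A real rotation between them therefore diagonalizes the block without changing the form of Eq. (3.4). After canonical normalization,

$$
m_{\nu_1}:m_{\nu_2}:m_{\nu_3}=\lambda^2|\nu_1|:\lambda^2|\nu_2|:|\nu_3E_4| ,
\tag{4.1}
$$

with real coefficients $\nu_i$. This is the basis used in Eq. (3.13).

For $\mathcal O(1)$ coefficients, the ordering is normal and $\Delta m^2_{21}/\Delta m^2_{31}\sim\lambda^4=0.026$. The value in Table 2 is obtained for

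$$
(\nu_1,\nu_2,\nu_3)=(0.5,\ 1.2046,\ 1),
\tag{4.2}
$$

and the overall mass scale is free. The PMNS angles and the Dirac phase come from Eq. (3.18) and equal their input values. As in Ref. [10], we neglect the running of the neutrino parameters.

## 5 Summary

We have classified the hierarchical spectra of a symmetric Yukawa matrix at the cusp for all levels $N\le5$. The minimal level for the up-type quark masses in $SU(5)$ is three. Level five admits no solution, and no level below six admits one with a non-singlet $10$.

At level three, the observed $V_{cb}$ selects the spectrum $(\epsilon^4,\epsilon^2,1)$. We built a model with this spectrum in which only the $\mathbb Z_3$ quotient of $A_4$ acts on the fields, in place of the group $\Gamma_6'$ of order 144. It reproduces the masses, the mixing angles and both Dirac phases with real $\mathcal O(1)$ coefficients.

The lower level has a cost. Modular forms of weight 20 are needed, which Eq. (3.2) shows to be unavoidable for this texture. The model has 30 real parameters, compared with 26 in Ref. [10], and it explains orders of magnitude without predicting precise relations. We have not addressed modulus stabilization or non-minimal Kähler terms.

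## A Non-singlet representations at $N\le5$

### A.1 Group theory and modular forms

We use the following standard facts about the representations of $\Gamma_N'$ [3,4,22].

- Every triplet is a singlet times a real rotation representation $\mathbf 3$. In $\mathbf 3$, $T$ is a rotation about the $z$ axis by $2\pi/3$ for $N=3$, by $\pi/2$ for $N=4$, and by $2\pi/5$ or $4\pi/5$ for $N=5$.
- For $N=2,4$, every doublet is a singlet times the real doublet of $S_3$, in which $T=\mathrm{diag}(1,-1)$.
- For $N=3,5$, the doublets are odd under $R$ and their symmetric squares are triplets. Their charges are $(t,t+1)$ for $N=3$ and $(t,-t)$ for $N=5$.

There are no modular forms of negative weight, and those of weight zero are invariant constants. We need three further facts.

**(i)** Let $\rho$ have no invariant vector, and let $w\ge2$ with $\rho(R)=(-1)^w$. Then every $T$-invariant vector is the value at $i\infty$ of a form of weight $w$, namely an Eisenstein series [23]. At $w=2$, the non-holomorphic term of this series is an invariant vector divided by $\mathrm{Im}\tau$, and so it vanishes.

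**(ii)** At weight one, level three has a single doublet $F=(F_0,F_1)=(1+\dots,\ 3\sqrt2\,q^{1/3}+\dots)$ [3]. Level four has a single triplet, which is nonzero at $i\infty$ [22].

**(iii)** The $A_4$ triplets of weights 2 and 4 begin as $(1,-6q^{1/3},-18q^{2/3})$ and $(1,6q^{1/3},54q^{2/3})$ [2]. Multiplying the first by $E_4^aE_6^b$ gives a triplet with the same orders at every higher even weight.

If $Y(i\infty)$ has rank at least two for some choice of coefficients, it does so generically, and $Y$ is not hierarchical. For $N=3$, every singlet is the square of a singlet, so we absorb the representation of $H$ into the $10$'s.

### A.2 Triplet

The matrix $Y$ transforms in $\chi\otimes\mathrm{Sym}^2\mathbf 3$ for some singlet $\chi$. We may take $\chi$ to be trivial unless $N=4$. Assume $Y\not\equiv0$.

- **$\chi$ trivial.** At weight zero, $Y\propto\mathbb 1$. At higher weights, applying (i) to the traceless part allows $Y(i\infty)=\mathrm{diag}(1,1,-2)$.
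- **$\chi(T)=-1$.** The weight is even and at least two, and (i) allows $Y(i\infty)=\mathrm{diag}(1,-1,0)$.
- **$\chi(T)=\pm i$.** The weight is odd, and $Y(i\infty)\neq0$ by (i) and (ii). It is proportional to the symmetrized product of $\hat z$ with one of $\hat x\pm i\hat y$, which has rank two.

None of these is hierarchical.

### A.3 Doublet and singlet

Write

$$
Y=\begin{pmatrix}s&v^T\\v&B\end{pmatrix},
\tag{A.1}
$$

where $B$ is the $2\times2$ block of the doublet. A nonzero determinant requires $B\not\equiv0$, and also $s\not\equiv0$ or $v\not\equiv0$.

**$N=5$.** The block $B$ is a triplet of even weight $w_B\ge2$, and its off-diagonal entry is $T$-invariant. By (i), $B(i\infty)$ has rank two.

**$N=2,4$.** The block $B$ transforms in $\chi\otimes(\mathbf 1\oplus\mathbf 2)$ for some singlet $\chi$.

Suppose first that $\chi(T)=\pm1$. At weight zero, $B\propto\mathbb 1$. At higher weights, (i) allows $B(i\infty)$ to be a nonzero real traceless matrix. In both cases it has rank two.

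Now suppose that $\chi(T)=\pm i$. All entries of $B$ have odd charge, so $B/\eta^6$ is a holomorphic form of the previous type. Thus $B$ has rank two at order one. The charge of $s$ is also odd, so $s(i\infty)=0$. If $v(i\infty)\neq0$, then $Y(i\infty)$ has rank two. Otherwise, $Y$ starts at order one with rank at least two.

**$N=3$.** The block $B$ is a triplet of even weight $w_B\ge2$. If the doublet has charges $(1,2)$, then $B(i\infty)$ is off-diagonal and has rank two.

Otherwise, we label the doublet components so that $t_3=0$ and $t_2\in\{1,2\}$. Then $Y_{33}(i\infty)\ne0$. The singlet has charge $t_1$. By the condition on $R$, the weight $w_v=(w_B+w_s)/2$ of $v$ is odd. There are three cases.

*(a) $t_1\neq t_2$.* One component of $v$ is $T$-invariant. If $v\not\equiv0$, this component is nonzero at the cusp by (i) and (ii), and the rank is at least two. If $v\equiv0$, then $s\not\equiv0$. For $t_1=0$, this again gives rank two. For $t_1\ne0$, Eq. (2.4) requires $w_s\ge4$. Then $w_v\ge3$, and (i) contradicts $v\equiv0$.

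*(b) $t_1=t_2=2$.* The entries $Y_{13}$ and $Y_{23}$ have order at least two, and $Y_{22}$ has order one by (iii). If $s\not\equiv0$, then $Y_{11}$ has order one. If $v\not\equiv0$, then $v/\eta^8$ is holomorphic, and (i) and (ii) show that $Y_{12}$ has order one. In either case, the upper-left $2\times2$ block has rank two at order one. Hence $n_1=n_2=1$.

*(c) $t_1=t_2=1$.* Let $DF=q\,dF/dq-E_2F/12$ be the Serre derivative of $F$, and define

$$
\mathcal P=\begin{pmatrix}\eta^8&0&0\\0&F_1&DF_1\\0&F_0&DF_0\end{pmatrix}.
\tag{A.2}
$$

The determinant of the lower block has weight 4 and order one, so it is a nonzero multiple of $\eta^8$. Thus $\mathcal P$ is invertible in the upper half plane. Near the cusp, it equals $\mathrm{diag}(q^{1/3},q^{1/3},1)$ times an invertible power series in $q$.

Since $Y_{ij}$ has order at least $t_i+t_j$, the entries of $\mathcal C=\mathcal P^{-1}Y(\mathcal P^{T})^{-1}$ are holomorphic modular forms of level one. Conversely, any symmetric matrix of such forms with these weights gives an allowed $Y$. Each entry of $\mathcal C$ is therefore either absent or an independent form that is generically nonzero at the cusp. It follows that $\det\mathcal C$ either vanishes identically or is nonzero at the cusp.

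In the latter case, $\det Y$ has order exactly four. Every $2\times2$ minor of $Y$ has order at least two, so $n_1=n_2=2$.

No assignment containing a doublet or a triplet is hierarchical, as claimed in Result 1.
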